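\documentclass[onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\newcommand{\up}{\uparrow}
\newcommand{\down}{\downarrow}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\renewcommand{\Re}{\mathop{\rm Re}}
\renewcommand{\Im}{\mathop{\rm Im}}
\begin{document}
\title{Nonequilibrium FFLO long-range order without an optical lattice in an asymmetrically coupled driven-dissipative Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that the nonequilibrium Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) superfluid in a three-dimensional Fermi gas between two biased reservoirs can have long-range order while the system remains spatially isotropic. Earlier work found that pairing fluctuations destroy this order unless an optical lattice is applied. Our only change to the model is to make the two reservoir couplings unequal. Using the Keldysh technique at weak coupling, we obtain the cubic vertex of the gap equation in closed form. In a parameter region next to the Lifshitz line, we prove that a plane-wave superfluid is linearly stable at all wave vectors and frequencies. Its phase diffuses at a nonzero rate perpendicular to the pair momentum, so that the Gaussian pairing fluctuations are infrared finite, and they become small at large Fermi energy. For small asymmetry, we determine the exact boundaries of this region at onset and the diffusion constant, and show that no uniform superfluid exists there.
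\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview of FFLO pairing fluctuations in an isotropic Fermi gas}

In the Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) state, Cooper pairs condense at a nonzero momentum \cite{FF,LO}. In an isotropic system, all directions of this momentum are degenerate. The plane-wave and stripe states then have no phase stiffness perpendicular to it, like a smectic liquid crystal, and thermal fluctuations remove their long-range order even in three dimensions \cite{Shimahara,Ohashi,Radzihovsky}.

FFLO pairing also occurs without spin imbalance, when two biased reservoirs give the atoms a two-step energy distribution. Mean-field steady states of this kind were studied in Refs.~\cite{KHO,KOS}. Kawamura, Kagamihara, and Ohashi included pairing fluctuations in the ladder approximation \cite{KKO}, and the resulting picture is reviewed in Ref.~\cite{Review}. The fluctuation integral diverges at the FFLO instability of the isotropic gas, and it converges in a cubic optical lattice. It was concluded that the isotropic gas only supports the uniform Bardeen-Cooper-Schrieffer (BCS) type superfluid, and that FFLO order requires an anisotropic Fermi surface.

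These studies assume equal couplings to the two reservoirs. Unequal couplings were recently examined for a superconducting junction \cite{Asym}. There the FFLO state was studied through the Thouless criterion, and the asymmetry was found to suppress it. Nonlinear effects were considered for the uniform state, which acquires a charge imbalance \cite{Tinkham}.

\subsection{Isotropic Fermi gas with asymmetric reservoir couplings}

In this article, we show that the same asymmetry makes the optical lattice unnecessary. Let $V$ be the chemical potential difference, $\Gamma$ the pair-breaking rate due to the reservoirs, and $\alpha$ the relative difference of the two couplings. We take the reservoirs to be at zero or sufficiently low temperature, and treat the gas in the weak-coupling limit. For small $\alpha\ne0$, consider
\begin{equation}
\frac{V}{\Gamma}=1+\Big[1+\pi+\frac{3\pi^2}{8}+\lambda\Big]\alpha^2,\qquad 0<\lambda<\frac97 .
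\label{window}
\end{equation}
In a nonzero interval of interaction strength beyond the superfluid instability, we obtain the following results.
\begin{enumerate}
\item A plane-wave FFLO steady state exists and is linearly stable against all perturbations. No uniform superfluid steady state exists.
\item The phase diffusion constant perpendicular to the pair momentum is positive. At onset and for $\alpha\to0$, it is
\begin{equation}
D_\perp=\frac{(\pi+2)(\pi+6)}{16(3+\lambda)}\,\frac{v_{\rm F}^2}{\Gamma},
\label{Dresult}
\end{equation}
where $v_{\rm F}$ is the Fermi velocity.
\item The Gaussian (ladder) fluctuations around this state are infrared finite. Relative to the condensate, they are $O(\Gamma^2/\ep_{\rm F}^2)$ at large Fermi energy $\ep_{\rm F}$. The FFLO long-range order thus survives them.
\end{enumerate}
Stability and long-range order are not limited to small $\alpha$. We obtain them next to every nondegenerate Lifshitz point with $\alpha\neq0$, where the pair momentum at onset goes continuously to zero.

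The general mechanism has precedents. Transverse phase dynamics of traveling waves in isotropic media was discussed by Brand, Lomdahl, and Newell, who found that such waves are rarely stable \cite{BLN} (see also Ref.~\cite{CH}). Hydrodynamic theories of active smectics show that rotational symmetry allows transverse diffusion out of equilibrium, and that a positive diffusion constant gives long-range order in three dimensions \cite{ART,ChenToner}. A diffusive Goldstone mode is also known in polariton condensates \cite{SKL,WC}. What we add is a microscopic derivation showing that the FFLO superfluid realizes this possibility, with the required signs and with stability against all competing pair momenta.

\subsection{Outline of this article}

Section~\ref{sec2} derives the nonequilibrium gap equation. In Sec.~\ref{sec3}, we show that three conditions on its coefficients imply stability and long-range order. These conditions are verified in Sec.~\ref{sec4}. The scope of the result is discussed in Sec.~\ref{sec5}. We use units with $\hbar=k_{\rm B}=1$.

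\section{Nonequilibrium gap equation for the asymmetrically coupled Fermi gas\label{sec2}}

\subsection{Model driven-dissipative Fermi gas\label{model}}

The main system is a neutral two-component Fermi gas with kinetic energy $\xi=\bm p^2/(2m)-\mu$ and a contact attraction $-U$. It is uniformly coupled to two wide-band reservoirs with chemical potentials $\mu\pm V/2$ ($V>0$) and temperature $T_{\rm env}$. They add $-i\gamma_+$ and $-i\gamma_-$ to the retarded self-energy \cite{Review,Asym}. We define
\begin{equation}
\Gamma=2(\gamma_++\gamma_-),\qquad \alpha=\frac{\gamma_+-\gamma_-}{\gamma_++\gamma_-},\qquad w_\pm=\frac{1\pm\alpha}{2}.
\end{equation}
Measuring the energy $E$ from $\mu$, the distribution imposed on the gas is $f(E)=\sum_\pm w_\pm f_{\rm env}(E\mp V/2)$, where $f_{\rm env}$ is the Fermi function at $T_{\rm env}$. The model of Ref.~\cite{Review} has $\alpha=0$, $\Gamma=4\gamma$, and $V=2\Delta\mu$. A particle-hole transformation reverses $\alpha$, so we take $\alpha\ge0$.

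For an order parameter $\Delta(\bm r,t)$, the Nambu Green's functions are
\begin{equation}
G^{\rm R}=\left[i\partial_t+\frac{i\Gamma}{2}-\begin{pmatrix}\xi&\Delta\\ \Delta^*&-\xi\end{pmatrix}\right]^{-1},\qquad
G^<=i\Gamma\,G^{\rm R}\hat f\,G^{\rm A},
\label{green}
\end{equation}
with $\hat f={\rm diag}[f(E),1-f(-E)]$. Let $\rho$ be $-iG^<$ at equal times and positions. The gap equation is
\begin{equation}
{\cal G}[\Delta]\equiv-\frac{1}{N_{\rm F}}\Big[\rho_{12}+\frac{\Delta}{U}\Big]=0,
\label{gap}
\end{equation}
where $N_{\rm F}$ is the density of states per spin. In the weak-coupling limit, we linearize the dispersion and replace $\sum_{\bm p}$ by $N_{\rm F}\int d\xi\av{\cdots}$. The brackets denote the average over the unit vector $\bm n$ on the Fermi sphere. From here on, $\Gamma=v_{\rm F}=1$.

The expansion of Eq.~\eqref{gap} in $\Delta$ converges. At order $n\ge3$, there are $n+1$ terms, each containing $n+2$ bounded propagators. At least two of these are particle propagators, which depend on $E-\xi$, and at least two are hole propagators, which depend on $E+\xi$. Applying the Schwarz inequality in these two variables bounds the vertex by ${\rm const}^n$, uniformly in the external momenta and real frequencies. The bound persists for linear perturbations proportional to $e^{st}$ with $\Re s\ge-1/4$, and for small imaginary parts of the other arguments. For small $\Delta$, the nonlinear part of ${\cal G}$ is therefore analytic in all these variables, with uniformly bounded derivatives.

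\subsection{Thouless criterion\label{thouless}}

For $\Delta=e^{-i\Omega t}\sum_{\bm q}\Delta_{\bm q}e^{i\bm q\cdot\bm r}$ with real $\Omega$, we write
\begin{equation}
{\cal G}_{\bm q}=L(q,\Omega)\Delta_{\bm q}+\sum_{\bm q_1-\bm q_2+\bm q_3=\bm q}\Lambda(\bm q_1,\bm q_2,\bm q_3)\Delta_{\bm q_1}\Delta^*_{\bm q_2}\Delta_{\bm q_3}+\cdots .
\end{equation}
We remove $e^{-i\Omega t}$ by a gauge transformation, and set $y=2E$ and $\tau(y)=1-2f(y/2)$. The entries of $\hat f$ become
\begin{equation}
f_{\rm p}=\tfrac12[1-\tau(\Omega+y)],\qquad f_{\rm h}=\tfrac12[1+\tau(\Omega-y)].
\end{equation}
A term of order $n$ is a chain of $n+1$ alternating particle and hole lines, with propagators $(E-e_j\pm i/2)^{-1}$ and occupations $f_j$. The product of the retarded and advanced propagators of one line equals $i$ times their difference. Hence the coefficient in $\rho/N_{\rm F}$ is
\begin{equation}
\frac{i}{4\pi}\int dy\av{f_{n+1}[{\rm R}^{n+1}]-f_1[{\rm A}^{n+1}]+\sum_{j=1}^n(f_j-f_{j+1})[{\rm R}^j{\rm A}^{n+1-j}]}.
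\label{chain}
\end{equation}
Here $[{\rm R}^j{\rm A}^l]$ is the $\xi$ integral of the chain whose first $j$ lines are retarded and whose last $l$ lines are advanced.

For $n=1$, we have $e_1=\xi$ and $e_2=-\xi+\kappa$, with $\kappa=\bm n\cdot\bm q$. Setting $z=y-\kappa+i$, we find $[{\rm RR}]=-2\pi i/z$, $[{\rm AA}]=2\pi i/z^*$, and $[{\rm RA}]=0$. This gives
\begin{equation}
L(q,\Omega)=\av{P(\Omega+\kappa)},\qquad P(\Omega)=\frac12\int\frac{\tau(y)\,dy}{y-\Omega-i}-\frac{1}{UN_{\rm F}}.
\label{L}
\end{equation}
The retarded particle-particle scattering matrix is $1/(N_{\rm F}L)$. The cutoff and $U$ combine into the zero-temperature BCS gap $\Delta_0$ of the isolated gas, which enters $P$ only through an additive term $\ln\Delta_0$. At $T_{\rm env}=0$,
\begin{equation}
P(\Omega)=-\sum_\pm w_\pm\ln\frac{1-i(\Omega\mp V)}{\Delta_0}.
\label{P}
\end{equation}

Since $\tau$ is nondecreasing, $L'\equiv\partial_\Omega L$ satisfies $\Im L'>0$ for $\Im\Omega>-1$. On each horizontal line in this half plane, $\Im L$ thus increases from $-\pi/2$ to $\pi/2$ and vanishes once. Let $x(q)$ be this point on the real axis, and define
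\begin{equation}
\ell(q)=L(q,x(q)).
\end{equation}
Along the curve $\Im L=0$, one has $dL/d(\Im\Omega)=-|L'|^2/\Im L'<0$. Also, $\Re L\to-\infty$ as $q+|\Omega|\to\infty$ with $\Im\Omega\geq0$. It follows that $L$ has no zero in $\Im\Omega\ge0$ when $\ell(q)<0$, and exactly one when $\ell(q)\ge0$. This zero is simple, and it is real only when $\ell(q)=0$. The Thouless criterion is therefore $\max_q\ell(q)=0$.

\subsection{Cubic vertex}

For $n=3$, let $\bm q_4=\bm q_1-\bm q_2+\bm q_3$, $\kappa_j=\bm n\cdot\bm q_j$, and $z_j=y-\kappa_j+i$. The four energies are $\xi$, $-\xi+\kappa_1$, $\xi-\kappa_1+\kappa_2$, and $-\xi+\kappa_4$. With $d_1=i-\kappa_1+\kappa_2$ and $d_3=i+\kappa_3-\kappa_2$, the residue theorem gives
\begin{align}
[{\rm RRRR}]&=[{\rm AAAA}]^*=-2\pi i\,\frac{z_1+z_3}{z_1z_2z_3z_4},&
[{\rm RAAA}]&=\frac{2\pi i}{d_1z_2^*z_3^*},\notag\\
[{\rm RRAA}]&=\frac{2\pi i}{d_1d_3}\Big[\frac{1}{z_3^*}-\frac{1}{z_1}\Big],&
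[{\rm RRRA}]&=\frac{2\pi i}{d_3z_1z_2}.
\end{align}
The first expression is the average of $\partial_\kappa^2[{\rm RR}]$ over
$\kappa=\kappa_{uv}\equiv\kappa_2+u(\kappa_1-\kappa_2)+v(\kappa_3-\kappa_2)$ with $0\le u,v\le1$. The other three are the anomalous terms familiar from time-dependent Ginzburg-Landau theory \cite{GE}. Their $y$ integrals are expressed by
\begin{equation}
Y(\kappa)\equiv-\int dy\,\frac{f_{\rm p}-f_{\rm h}}{y-\kappa-i}=P(\Omega+\kappa)-P(\Omega-\kappa)^* .
\end{equation}
Writing $Y_j=Y(\kappa_j)$ and substituting into Eq.~\eqref{chain}, we obtain
\begin{equation}
\Lambda=\av{\int_0^1\!du\int_0^1\!dv\,P''(\Omega+\kappa_{uv})}
-\frac12\av{\frac{Y_2-Y_3}{d_1(\kappa_2-\kappa_3)}+\frac{Y_1^*-Y_2^*}{d_3(\kappa_1-\kappa_2)}-\frac{Y_3-Y_1^*}{d_1d_3}}.
\label{vertex}
\end{equation}
The difference quotients become derivatives at coinciding arguments. The substitution $\bm n\to-\bm n$ shows that $\Lambda$ is symmetric in $\bm q_1$ and $\bm q_3$. At zero momenta and $\Omega=x(0)$, where $\Im P=0$, it reduces to
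\begin{equation}
\Lambda(0,0,0)=P''+2i\Re P'.
\label{vertex0}
\end{equation}

For $\alpha=0$ and $\Omega=0$, one has $Y=0$. The cubic and gradient coefficients are then both proportional to $P''$ and vanish at the same point, as they do in the equilibrium FFLO problem \cite{BK}. The charge-imbalance term $2i\Re P'$ removes this coincidence.

\subsection{Gap equation for a plane wave}

For $\Delta=ae^{i(\bm Q\cdot\bm r-\Omega t)}$ with $a>0$, we can treat all orders in $a$. Let $\kappa=\bm n\cdot\bm Q$, shift $y\to y+\kappa$, and set $z=y+i$ and $R=\sqrt{4a^2-z^2}$ with $\Re R>0$. Inverting the matrix in Eq.~\eqref{green} gives
\begin{equation}
\frac{\rho_{12}}{N_{\rm F}}=\frac{2a}{\pi}\av{\int dy\int d\xi\,\frac{(z+2\xi)f_{\rm p}+(z^*-2\xi)f_{\rm h}}{|4\xi^2+R^2|^2}}.
\end{equation}
Here $\int d\xi\,|4\xi^2+R^2|^{-2}=\pi J_a(y)/4$, where $J_a=1/(|R|^2\Re R)$ is positive and even in $y$. The gap equation becomes
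\begin{equation}
W(Q,\Omega,a^2)\equiv\frac12\av{\int dy\,J_a(y)(y+i)\,\tau(\Omega+\kappa+y)}-\frac{1}{UN_{\rm F}}=0.
\label{W}
\end{equation}
Thus $\Im W$ increases strictly with $\Omega$ and has a unique real zero. Using $yJ_a=\Im R^{-1}$ and $R^{-1}=\pi^{-1}\int_0^\pi d\phi\,(1-iy+2ia\cos\phi)^{-1}$, we also find
\begin{equation}
\Re W=\int_0^\pi\frac{d\phi}{\pi}\av{\Re P(\Omega+\kappa+2a\cos\phi)}.
\label{ReW}
\end{equation}

\section{Stable nonequilibrium FFLO superfluid in the isotropic Fermi gas\label{sec3}}

\subsection{Conditions for a stable plane wave}

We fix $\alpha$, $V$, and $T_{\rm env}$, and vary $\Delta_0$. Our first condition is
\begin{itemize}
\item[(C1)] $\ell(q)$ has a unique global maximum at $q_0>0$, and $\ell''(q_0)<0$.
\end{itemize}
The distance from onset is $\epsilon=\ell(q_0)=\ln(\Delta_0/\Delta_0^{\rm c})$, where $\Delta_0^{\rm c}$ is the threshold value. For small $\epsilon$ and $q$ near $q_0$, we denote the zero of $L$ by
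\begin{equation}
\Omega_q=\omega(q)+i\sigma(q).
\end{equation}
To first order in $\ell$, the growth rate is $\sigma=\ell\,\Im L'/|L'|^2$. At $\epsilon=0$ and $\Omega=x(q_0)$, we define
\begin{equation}
g(\theta)=-i\,\frac{\Lambda(\bm q,\bm q,\bm q')}{L'},\qquad g(0)\equiv g=g_{\rm r}+ig_{\rm i},
\end{equation}
where $|\bm q|=|\bm q'|=q_0$ and $\theta$ is the angle between them. The other two conditions are
\begin{itemize}
\item[(C2)] $2\Re g(\theta)>g_{\rm r}>0$ for all $0\le\theta\le\pi$.
\item[(C3)] $g_{\rm i}\,\omega'(q_0)>0$ and $g_{\rm i}\,\omega''(q_0)>0$.
\end{itemize}
We assume (C1)--(C3) in this section. The letters $c$ and $C$ denote positive constants that do not depend on $\epsilon$ or $N_{\rm F}$.

Since $W=L+a^2\Lambda(\bm Q,\bm Q,\bm Q)+O(a^4)$ and $g_{\rm r}\ne0$, the implicit function theorem solves Eq.~\eqref{W} for the real unknowns $a^2$ and $\Omega$. For small $\epsilon>0$ and each $Q$ with $\sigma(Q)>0$, it gives
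\begin{equation}
a^2=\frac{\sigma(Q)}{g_{\rm r}}\,[1+O(\sqrt\epsilon)],\qquad \Omega=\Omega_Q-ia^2[g+O(\sqrt\epsilon)].
\label{branch}
\end{equation}
We prove stability in the central part of this band, $|Q-q_0|\le c_0\sqrt\epsilon$, where $c_0$ is a sufficiently small constant. There $c\epsilon\le a^2\le C\epsilon$.

\subsection{Stability of the collective excitations\label{stability}}

We perturb the steady state as
\begin{equation}
\Delta=e^{i(\bm Q\cdot\bm r-\Omega t)}\big[a+ue^{i\bm k\cdot\bm r+st}+v^*e^{-i\bm k\cdot\bm r+s^*t}\big].
\end{equation}
Linearizing Eq.~\eqref{gap} gives $M(\bm k,s)(u,v)^{\rm T}=0$, with
\begin{equation}
M=\begin{pmatrix}L(|\bm Q+\bm k|,\Omega+is)&0\\0&L(|\bm Q-\bm k|,\Omega+is^*)^*\end{pmatrix}+a^2B(\bm k,s).
\label{M}
\end{equation}
By Sec.~\ref{model}, $B$ is analytic and uniformly bounded, and
\begin{equation}
B_{11}=2\Lambda(\bm Q,\bm Q,\bm Q+\bm k)+O(|s|+a^2).
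\end{equation}
The second row of $M(\bm k,s)$ is the complex conjugate of the first row of $M(-\bm k,s^*)$, with its entries exchanged. Invariance under a global phase rotation gives $M_{11}(0,0)=M_{12}(0,0)$.

We now show that $\det M\neq0$ for $\Re s\ge0$, except at $(\bm k,s)=(0,0)$. We also bound
\begin{equation}
I(\bm k)=\int_{-\nu_{\rm c}}^{\nu_{\rm c}}d\nu\,\|M^{-1}(\bm k,-i\nu)\|^2
\end{equation}
for a fixed cutoff $\nu_{\rm c}$. Let $\delta_\pm=|\bm Q\pm\bm k|-q_0$, and fix a small number $\delta_0$. We call the set $|\delta_\pm|\le\delta_0$, $|s|\le\delta_0$ the $\pm$ shell. If a point lies in both shells, the identity $|\bm Q+\bm k|^2+|\bm Q-\bm k|^2=2Q^2+2k^2$ gives $k^2\le C\delta_0$.

\subsubsection{Outside the shells}

At $\epsilon=0$, Sec.~\ref{thouless} shows that the diagonal entries of $M$ vanish in $\Re s\geq0$ only at $s=0$, $\delta_\pm=0$. They also diverge at infinity. For small $\epsilon$, we therefore have $|M_{11}|\ge c$ outside the $+$ shell and $|M_{22}|\ge c$ outside the $-$ shell. Outside both, $\|M^{-1}\|\le C$.

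\subsubsection{Inside the shells, at $k\ge Ka$}

Here $K$ is a large constant. In the $+$ shell, we factorize $L(q,\Omega)={\cal Z}(q,\Omega)(\Omega-\Omega_q)$, where ${\cal Z}$ is analytic and close to $L'$. We divide the first row by $i{\cal Z}$, and treat the second row in the $-$ shell in the conjugate way. We call the result $\tilde M$ and define
\begin{equation}
\chi_+(\bm k)=-i\big[\Omega_{|\bm Q+\bm k|}-\Omega_Q\big],\qquad \chi_-(\bm k)=\chi_+(-\bm k)^* .
\end{equation}
Equation~\eqref{branch} then gives
\begin{equation}
\tilde M_{11}=s-\chi_++a^2\big[2g(\theta)-g+O(\delta_0+\sqrt\epsilon)\big],
\label{M11}
\end{equation}
where $\theta$ is the angle between $\bm Q$ and $\bm Q+\bm k$. By (C1), $\Re\chi_+\le C(c_0^2+\epsilon)a^2-c\delta_+^2$. For small $\delta_0$ and $c_0$, (C2) thus makes $\Re\tilde M_{11}\ge\Re s+c(a^2+\delta_+^2)$, so that
\begin{equation}
|\tilde M_{11}|\ge c\big(a^2+\delta_+^2+|s-i\Im\chi_+|\big).
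\label{diag}
\end{equation}
The corresponding bound holds for $\tilde M_{22}$. The off-diagonal entries are at most $Ca^2$.

If only one shell is involved, the other diagonal entry is of order unity. If both are involved, $k$ is small. By (C3), the Hessian of $\omega(|\bm q|)$, whose eigenvalues are $\omega''$, $\omega'/q$, and $\omega'/q$, is definite. Hence
\begin{equation}
|\chi_+-\chi_-|\ge\big|\omega(|\bm Q+\bm k|)+\omega(|\bm Q-\bm k|)-2\omega(Q)\big|\ge ck^2,
\end{equation}
and one diagonal entry exceeds $(cK^2-C)a^2$ in modulus. In either case, $|\det\tilde M|\ge|\tilde M_{11}\tilde M_{22}|/2$ for large $K$ and small $\epsilon$. There is no zero, and
\begin{equation}
\|M^{-1}\|\le C\big(|\tilde M_{11}|^{-1}+|\tilde M_{22}|^{-1}\big).
\end{equation}
By Eq.~\eqref{diag}, this region contributes at most $C\sum_\pm(a^2+\delta_\pm^2)^{-1}$ to $I$.

\subsubsection{Inside the shells, at $k\le Ka$}

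Both rows are now normalized. Phase invariance fixes the form of $\tilde M(0,0)$, so that
\begin{equation}
\tilde M=\begin{pmatrix}s-\chi_+&0\\0&s-\chi_-\end{pmatrix}
+a^2\begin{pmatrix}\tilde g&\tilde g\\ \tilde g^*&\tilde g^*\end{pmatrix}+a^2{\cal E}(\bm k,s).
\label{small}
\end{equation}
Here $\tilde g=g+O(\sqrt\epsilon)$, and ${\cal E}$ is analytic and bounded with ${\cal E}(0,0)=0$. We rescale $\bm k=a\hat{\bm k}$ and $s=-i\omega'(Q)k_\parallel+a^2S$, where $\parallel$ and $\perp$ refer to the direction of $\bm Q$. For large $|S|$, the term $a^2S$ dominates, and $\|M^{-1}\|\le C/(a^2|S|)$. For bounded $S$,
\begin{equation}
\frac{\tilde M}{a^2}=\begin{pmatrix}S-\hat\sigma+i\hat\omega+g&g\\ g^*&S-\hat\sigma-i\hat\omega+g^*\end{pmatrix}+O(c_0+\sqrt\epsilon),
\end{equation}
where
\begin{equation}
\hat\sigma=\frac{\sigma''}{2}\hat k_\parallel^2\le0,\qquad
\hat\omega=\frac{\omega''}{2}\hat k_\parallel^2+\frac{\omega'}{2q_0}\hat k_\perp^2 .
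\end{equation}
The error is analytic in $(\hat{\bm k},S)$, so its derivatives are equally small. Without it, the secular equation is
\begin{equation}
(S-\hat\sigma)^2+2g_{\rm r}(S-\hat\sigma)+\hat\omega(\hat\omega+2g_{\rm i})=0.
\label{secular}
\end{equation}
By (C2) and (C3), both coefficients are positive for $\hat{\bm k}\ne0$, and both roots have $\Re S<0$. Away from a neighborhood of $\hat{\bm k}=0$, compactness shows that this remains true with the error included, and that $\|M^{-1}\|\le C/[a^2(1+|S|)]$.

At $\hat{\bm k}=0$, the roots of Eq.~\eqref{secular} are $0$ and $-2g_{\rm r}$. The second root stays in the left half plane. The first is simple, so the exact determinant has an analytic root $S_0(\hat{\bm k})$ near it. Phase invariance gives $S_0(0)=0$, and the conjugation symmetry gives $S_0(-\hat{\bm k})=S_0(\hat{\bm k})^*$. Thus $\Re S_0$ is even and vanishes at the origin. Its quadratic part is close to the negative definite form $\hat\sigma-g_{\rm i}\hat\omega/g_{\rm r}$ obtained from Eq.~\eqref{secular}. The corresponding root $s_0(\bm k)$ therefore satisfies $\Re s_0\le-ck^2$, and $\|M^{-1}\|\le C/|s-s_0|$. In total, the region $k\leq Ka$ contributes at most $C/k^2$ to $I$.

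Combining the three regions, the plane wave is linearly stable for sufficiently small $\epsilon>0$, and
\begin{equation}
I(\bm k)\le C\Big[1+\frac{1}{k^2}+\sum_\pm\frac{1}{a^2+\delta_\pm^2}\Big].
\label{Ibound}
\end{equation}

\subsection{Transverse phase diffusion}

For $\bm k\perp\bm Q$, axial symmetry gives ${\cal E}=O(k^2+|s|)$ and $\chi_+=\chi_-^*=(\sigma'-i\omega')k^2/(2Q)+O(k^4)$. Expanding the determinant of Eq.~\eqref{small} to first order in $s$ and $k^2$, we find $s_0\simeq-D_\perp k^2$, with
\begin{equation}
D_\perp=\frac{1}{2Q}\Big[\frac{\Im\tilde g}{\Re\tilde g}\,\omega'(Q)-\sigma'(Q)\Big]+O(a^2).
\label{Dperp}
\end{equation}
This calculation applies to the entire band $\sigma(Q)>0$.

For $\alpha=0$, $L$ is real on the imaginary axis, so $\omega(q)\equiv0$. Then $D_\perp$ passes through zero near the maximum of $\sigma$, which is the smectic softness of Refs.~\cite{Shimahara,Ohashi}. Under (C3), the first term in Eq.~\eqref{Dperp} is positive and of order unity, while $\sigma'=O(\sqrt\epsilon)$. Hence every plane wave in the band has
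\begin{equation}
D_\perp=\frac{g_{\rm i}\,\omega'(q_0)}{2q_0\,g_{\rm r}}+O(\sqrt\epsilon)>0.
\label{Donset}
\end{equation}
The stiffness does not rely on stretching the pattern to a particular wave number. Nor does it conflict with rotational symmetry, since a uniform tilt of $\bm Q$ is a linear phase profile, on which diffusion has no effect.

\subsection{Pairing fluctuations and long-range order}

We evaluate fluctuations at the ladder level used in Refs.~\cite{Review,KKO}, but around the ordered state. The retarded scattering matrix is $M^{-1}/N_{\rm F}$. Its Keldysh component gives the symmetrized correlation function of the pair field,
\begin{equation}
{\cal C}(\bm k,\nu)=\frac{1}{N_{\rm F}^2}\,M^{-1}{\cal N}\,(M^{-1})^\dagger ,
\end{equation}
where ${\cal N}$ is the symmetrized pair bubble in the mean-field state. It is a sum of terms $N_{\rm F}\int dE\,d\xi\av{G^<G^>}$, with the two frequencies differing by $\nu$.

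To bound ${\cal N}$, we use Eq.~\eqref{green} and its counterpart $G^>=-iG^{\rm R}(1-\hat f)G^{\rm A}$. For $a\le1/4$, we have $\|G^{\rm R}\|\le2$ and $\int d\xi\,\|G^{\rm R}\|^2\le C$. The factors $\|\hat f\|$ and $\|1-\hat f\|$ cut off the $E$ integral at its two ends. Therefore $\|{\cal N}\|\le CN_{\rm F}$ for $|\nu|\le\nu_{\rm c}$.

The analog of the pseudogap parameter of Ref.~\cite{Review}, with a fixed momentum cutoff $k_{\rm c}$, now obeys
\begin{equation}
\Delta_{\rm PG}^2\equiv\int_{k<k_{\rm c}}\frac{d^3k}{(2\pi)^3}\int_{-\nu_{\rm c}}^{\nu_{\rm c}}\frac{d\nu}{2\pi}\,{\cal C}_{11}
\le\frac{C}{N_{\rm F}}\int_{k<k_{\rm c}}d^3k\,I(\bm k)\le\frac{C}{N_{\rm F}\,a}.
\label{PG}
\end{equation}
The last step uses Eq.~\eqref{Ibound}. The condensate replaces the divergent shell factor $1/\delta_\pm^2$ by $1/(a^2+\delta_\pm^2)$, and the remaining singularity $1/k^2$ is integrable in three dimensions. Since $N_{\rm F}=2\ep_{\rm F}^2/\pi^2$ in our units,
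\begin{equation}
\frac{\Delta_{\rm PG}^2}{a^2}\le C\Big(\frac{\Gamma}{\ep_{\rm F}}\Big)^2\epsilon^{-3/2}.
\label{Ginzburg}
\end{equation}

At fixed small $\epsilon>0$, the phase and amplitude fluctuations are thus arbitrarily small for large $\ep_{\rm F}/\Gamma$. The one-loop corrections to the gap and number equations are integrals of ${\cal C}$ and $M^{-1}$ against bounded fermion loops, so they are also infrared finite. Finally, the Riemann-Lebesgue lemma applied to the integrable function ${\cal C}_{11}$ gives, for the Gaussian average,
\begin{equation}
\lim_{r\to\infty}e^{-i\bm Q\cdot\bm r}\,\overline{\Delta(\bm r,t)\Delta^*(0,t)}=a^2>0 .
\end{equation}
This is FFLO long-range order.

\section{Realization of the stable FFLO superfluid near the Lifshitz line\label{sec4}}

It remains to show that (C1)--(C3) actually hold. We set $T_{\rm env}=0$. The conditions are strict inequalities and $P$ is continuous in $T_{\rm env}$, so they then persist at sufficiently low temperatures.

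\subsection{Arbitrary coupling asymmetry}

Let $x=x(0)$ and $\zeta=x+i$. Differentiating Eq.~\eqref{P} gives
\begin{equation}
p=p_1+ip_2\equiv P'(x)=\frac{\zeta+\alpha V}{V^2-\zeta^2},\qquad
r=r_1+ir_2\equiv\frac{P''(x)}{P'(x)}=\frac{1}{\zeta+\alpha V}+\frac{2\zeta}{V^2-\zeta^2},
\label{pr}
\end{equation}
where $p_2>0$. Explicitly,
\begin{equation}
r_1=\frac{x+\alpha V}{|\zeta+\alpha V|^2}+\frac{2x(V^2-|\zeta|^2)}{|V^2-\zeta^2|^2},\qquad
r_2=-\frac{1}{|\zeta+\alpha V|^2}+\frac{2(V^2+|\zeta|^2)}{|V^2-\zeta^2|^2}.
\label{r12}
\end{equation}
From $L=P+q^2P''/6+O(q^4)$, we have
\begin{equation}
\ell(q)=\ell(0)-\frac{|p|^2r_2}{6p_2}\,q^2+O(q^4).
\end{equation}

We call a point of the $(\alpha,V)$ plane a nondegenerate Lifshitz point if $r_2=0$, the $q^4$ coefficient of $\ell$ is negative, and $q=0$ is the unique global maximum of $\ell$. At nearby points with $r_2<0$, (C1) holds, and $q_0\to0$ as the Lifshitz point is approached. In this limit, both $\omega'(q_0)/q_0$ and $\omega''(q_0)$ tend to $-r_1/3$. By Eq.~\eqref{vertex0}, $g(\theta)$ tends uniformly to
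\begin{equation}
g_0=-ir+\frac{2p_1}{p}=\Big[r_2+\frac{2p_1^2}{|p|^2}\Big]-i\Big[r_1+\frac{2p_1p_2}{|p|^2}\Big].
\label{g0}
\end{equation}
Thus (C2) and (C3) both follow if $p_1>0$ and $r_1>0$ at the Lifshitz point.

To check these signs for $0<\alpha<1$, set $\tan\beta_\pm=V\mp x$. The equation $\Im P(x)=0$ reads $w_+\beta_+=w_-\beta_-$. Since $V>0$, it implies $0<\beta_+<\beta_-<\pi/2$, and hence $x>0$. Because $(\sin t)/t$ decreases on $(0,\pi)$,
\begin{equation}
p_1=w_+\beta_+\Big[\frac{\sin2\beta_+}{2\beta_+}-\frac{\sin2\beta_-}{2\beta_-}\Big]>0.
\end{equation}
Using $r_2=0$ to eliminate $|\zeta+\alpha V|^2$ from Eq.~\eqref{r12}, we also get
\begin{equation}
r_1=\frac{4xV^2+2\alpha V(V^2+|\zeta|^2)}{|V^2-\zeta^2|^2}>0.
\end{equation}
The results of Sec.~\ref{sec3} therefore hold on the FFLO side of every nondegenerate Lifshitz point with unequal couplings.

\subsection{Small coupling asymmetry}

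We next show that such points exist, and find the width of the stable region. At $\alpha=0$ and $V=1$, we have $x(q)=0$, $p=i/2$, and
\begin{equation}
\Re P(y)=\ln\frac{\Delta_0}{\sqrt2}-\frac14\ln\Big(1+\frac{y^4}{4}\Big)
\label{reference}
\end{equation}
for real $y$. Thus $\ell(q)$ is strictly decreasing, and $\ell(q)=\ell(0)-q^4/80+O(q^8)$. This is a nondegenerate Lifshitz point. Its threshold $\Delta_0=\sqrt2\,\Gamma$ corresponds to $\gamma=\Delta_0/(4\sqrt2)$. For the scattering length $a_s=-1/p_{\rm F}$, the formula $\Delta_0=8e^{-2}\mu\,e^{\pi/(2p_{\rm F}a_s)}$ gives $\gamma/\mu\simeq0.040$. This agrees with the value $0.04$ found numerically in Ref.~\cite{Review}.

Now let $V-1=O(\alpha^2)$. The equation for $x$ and Eqs.~\eqref{pr} and \eqref{r12} give
\begin{align}
x&=\frac{\pi\alpha}{2}+O(\alpha^3),\qquad p=\frac{i+\alpha}{2}+O(\alpha^2),\qquad r_1=\Big(1+\frac\pi2\Big)\alpha+O(\alpha^3),\notag\\
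r_2&=1-V+(x+\alpha)^2+\frac{x^2}{2}+O(\alpha^4).
\end{align}
With $\lambda$ defined by Eq.~\eqref{window}, the last line is $r_2=-\lambda\alpha^2+O(\alpha^4)$. By continuity from Eq.~\eqref{reference}, the global maximum of $\ell$ lies near $q=0$, where $\ell$ is strictly concave in $q^2$. The line $r_2=0$ thus consists of nondegenerate Lifshitz points. For fixed $\lambda>0$, we have $\ell(q)-\ell(0)\simeq\lambda\alpha^2q^2/12-q^4/80$, so (C1) holds with
\begin{equation}
q_0^2=\frac{10}{3}\lambda\alpha^2+O(\alpha^3).
\end{equation}

The coupling $g(\theta)$ is analytic in $q_0^2$, $\alpha$, and $V$. Up to an error $O(\alpha^3)$, its $q_0^2$ term can be evaluated at $\alpha=0$, $V=1$. There $Y=0$, and the even part of $P''(\kappa)$ is $-3\kappa^2/4+O(\kappa^6)$. Equation~\eqref{vertex} gives, to order $q_0^2$,
\begin{equation}
\Lambda(\bm q,\bm q,\bm q')=-\frac14\int_0^1dv\,|\bm q+v(\bm q'-\bm q)|^2=-\frac{q_0^2}{12}(2+\cos\theta).
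\end{equation}
Dividing by $iL'=-1/2$ and adding Eq.~\eqref{g0}, we obtain
\begin{equation}
\Re g(\theta)=\alpha^2\Big[2+\frac{\lambda}{9}(1+5\cos\theta)\Big]+O(\alpha^3),\qquad
g_{\rm i}=-\Big(3+\frac\pi2\Big)\alpha+O(\alpha^3).
\end{equation}

Both $\omega'/q_0$ and $\omega''$ equal $-(1+\pi/2)\alpha/3$ to leading order, so (C3) holds. We also have $g_{\rm r}\simeq(2+2\lambda/3)\alpha^2>0$. The most restrictive angle in (C2) is $\theta=\pi$, where
\begin{equation}
2\Re g(\pi)-g_{\rm r}=\Big(2-\frac{14\lambda}{9}\Big)\alpha^2+O(\alpha^3).
\end{equation}
Hence, for each $0<\lambda<9/7$, all three conditions hold when $\alpha>0$ is sufficiently small. Substitution into Eq.~\eqref{Donset} gives Eq.~\eqref{Dresult}. The diffusion constant stays finite as $\alpha\to0$ within this window.

Both ends of the window are sharp at onset. For $\lambda<0$, the instability is of the uniform BCS type. For $\lambda>9/7$, Eq.~\eqref{M11} gives a growing mode at the opposite pair momentum $-\bm Q$.

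\subsection{Absence of the uniform superfluid}

Finally, we classify all plane-wave steady states in the window, including those with $Q=0$ or large amplitude. Let $F(Q^2,a^2)$ be the value of $\Re W$ at the unique zero of $\Im W$. Steady states are the zeros of $F$ with $a>0$, and $F(Q^2,0)=\ell(Q)$.

At the reference point $\alpha=0$, $V=1$, $\Delta_0=\sqrt2$, the zero of $\Im W$ is $\Omega=0$. Equations~\eqref{ReW} and \eqref{reference} show that $F<0$ except at $Q=a=0$, and that
\begin{equation}
F=-\frac{Q^4}{80}-\frac{Q^2a^2}{4}-\frac{3a^4}{8}+\cdots .
\end{equation}
Equation~\eqref{ReW} also shows that $\Re W\to-\infty$ as $Q+a\to\infty$, uniformly in $\Omega$ and for nearby parameters. For such parameters, $F$ is therefore negative outside a fixed small square in the $(Q^2,a^2)$ plane. Inside the square, $\partial F/\partial a^2$ decreases in both variables. Its value at the origin is
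\begin{equation}
-\frac{|p|^2}{p_2}\Re g_0=-\frac{2-\lambda}{2}\,\alpha^2+O(\alpha^3)<0.
\end{equation}
Thus $F$ decreases strictly with $a^2$ there. A steady state with momentum $Q$ exists if and only if $\ell(Q)>0$, and its amplitude and frequency are unique.

Since $\ell(0)\simeq\epsilon-5\lambda^2\alpha^4/36$, there is no uniform superfluid for small $\epsilon>0$, although the normal state is already unstable. The only plane-wave steady states are those of Eq.~\eqref{branch}, and all of them have $D_\perp>0$.

\section{Summary\label{sec5}}

We have shown that a driven-dissipative Fermi gas can sustain FFLO long-range order against Gaussian pairing fluctuations with a spherical Fermi surface. Unequal reservoir couplings have two effects. The charge imbalance saturates the FFLO instability and suppresses competing pair momenta. The pair frequency also acquires a dependence on momentum and amplitude, which produces transverse phase diffusion. The optical lattice proposed in Refs.~\cite{Review,KKO} is thus not required.

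The result concerns the ordered state. The bound \eqref{PG} diverges as $a\to0$, consistent with the divergence on the Thouless line found in those works. We have not determined the transition inside the fluctuation region $\epsilon\lesssim(\Gamma/\ep_{\rm F})^{4/3}$, where it may be of first order \cite{Brazovskii}. Our calculation is restricted to weak coupling and to the neighborhood of the Lifshitz line. It does not exclude other stable states made of several plane waves, and it does not treat vortices or the nonlinear phase dynamics \cite{Altman}.

We have considered the bulk system without the zero-current constraint of Ref.~\cite{KKO}. Equation~\eqref{chain} with $n=2$ gives the particle current $\bm j=-2N_{\rm F}a^2\nabla_{\bm Q}\Re L$ to leading order. At $Q=q_0$, its component along $\bm Q$ is $2N_{\rm F}a^2\omega'\Re L'$, which is nonzero in the window \eqref{window}. The superfluid therefore flows along a spontaneously chosen axis, and a ring-shaped or periodic geometry is the natural setting in which to look for it.

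\end{document}
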